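\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\mcA{\mathcal{A}}
\def\mcE{\mathcal{E}}
\def\mcF{\mathcal{F}}
\def\mcQ{\mathcal{Q}}
\def\msG{\mathscr{G}}

\numberwithin{equation}{section}

\begin{document}
\title[The Cao--Qiu carpet has no standard self-similar energy]{A short proof that the Cao--Qiu carpet has no standard self-similar energy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2010]{Primary 28A80, 31E05.}

\keywords{Sierpinski carpet like fractals, Dirichlet forms, self-similar energy}

\begin{abstract}
Cao and Qiu found a Sierpinski carpet like fractal that carries no standard self-similar Dirichlet form. We prove their theorem with two explicit test functions and the Cauchy--Schwarz inequality. The proof uses no capacities, quasi-continuous modifications, energy minimizers or Markov processes.
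\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Diffusions with sub-Gaussian heat kernel estimates on Sierpinski carpets go back to Barlow and Bass \cite{BB,BB2,BB3}, and the corresponding self-similar Dirichlet forms to Kusuoka and Zhou \cite{KZ}. The two constructions agree, by the uniqueness theorem of \cite{BBKT}. Analytic existence proofs are now available for these and several other families of carpets; see \cite{CQ1,CQW,M}.

Existence can fail when the cells have different sizes. Partly motivated by Sabot's work \cite{Sabot} on finitely ramified fractals, Cao and Qiu constructed a carpet $K$ with $104$ cells and all the symmetries of the square, and proved that it has no \emph{standard} self-similar Dirichlet form \cite[Theorem 3.1]{CQ}. Here `standard' means that a cell of side $\rho$ has weight $\rho^{-\theta}$, with one exponent $\theta$ for all cells. In this note we give a simpler proof of that theorem, for the same fractal and under the same hypotheses. Our references to \cite{CQ} are to the arXiv version of September 2021. The journal version also excludes diffusions with sub-Gaussian estimates that are not assumed self-similar, and we do not treat that extension.

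We recall how the original proof goes. Two rows of four cells cross $K$, and they force $\theta\leq\frac12$. The corners of $K$ are attached only by thin arms, and these force $\theta>\frac12$. The second bound comes from a staircase function on the arms. The first is the expensive one, since it concerns the resistance between two opposite sides, which are null sets. Resistances are defined through quasi-continuous functions, and are controlled by two limiting arguments with Ces\`aro means \cite[Lemma 3.3]{CQ}. The sides are shown to have positive capacity by means of the associated Hunt process and a further gluing construction \cite[Lemma 3.4]{CQ}. Then an auxiliary form is set up on the two rows by matching traces, and its minimizer is identified.

We keep the two bounds and the staircase, all of which are due to Cao and Qiu. Two observations remove the other steps.

The first is to prescribe the \emph{increment} $f(1,y)-f(0,y)=1$ instead of the boundary values. If the four pieces of $f$ along a row are rescaled to $K$ and added, the increments telescope, and the sum satisfies the same condition. This works for every admissible $f$, so neither a minimizer nor an auxiliary form is needed.

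The second is that the staircase can be built from any function with unit increment, even if this holds only near the bottom of $K$, and that the staircase separates two sets of positive \emph{measure}. Its energy is therefore bounded below, directly by irreducibility. So the construction that gives $\theta>\frac12$ also gives the non-degeneracy needed for $\theta\leq\frac12$, and the capacity of the sides never has to be discussed.

The tools themselves are familiar. Antisymmetrizing by a reflection is standard on carpets, sums of pieces of a function over cells occur in the folding argument of \cite{BBKT}, and the strict positivity of irreducible resolvents is classical. Closest in spirit is Kajino's elementary proof \cite{Kajino} that generalized Sierpinski carpets have walk dimension greater than two. It also bounds an exponent by self-similarity and symmetry without probability, but it does construct a minimizer.

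Section \ref{sec2} fixes the definitions. Section \ref{sec3} describes $K$ and proves the theorem.

\section{Sierpinski carpet like fractals}\label{sec2}
Let $\square=[0,1]^2$, and let $\msG$ be its group of isometries. We will use the two reflections
\[\Gamma_h(x_1,x_2)=(1-x_1,x_2),\qquad \Gamma_d(x_1,x_2)=(x_2,x_1).\]

Let $\mcQ$ be a finite $\msG$-invariant family of closed axis-parallel squares in $\square$ with disjoint interiors. Suppose that their union is connected, contains $\partial\square$, and is not all of $\square$. For $Q\in\mcQ$, let $\rho_Q$ be its side length, and let $F_Q$ be the map of the form $x\mapsto\rho_Qx+b_Q$ that takes $\square$ onto $Q$. The non-empty compact set $K$ determined by
\[K=\bigcup_{Q\in\mcQ}K_Q,\qquad K_Q:=F_QK,\]
is a \emph{Sierpinski carpet like fractal} in the terminology of \cite{CQ}. We call the sets $K_Q\subset Q$ its \emph{cells}. The set $K$ is $\msG$-invariant because $F_{\Gamma Q}=\Gamma\circ F_Q\circ\Gamma^{-1}$ for $\Gamma\in\msG$, and it contains $\partial\square$ because $\partial\square\subset\bigcup_QF_Q(\partial\square)$. Let $\mu$ be the normalized Hausdorff measure on $K$. It is a probability measure that gives positive mass to every cell.

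Let $(\mcE,\mcF)$ be a Dirichlet form on $L^2(K,\mu)$ with semigroup $(T_t)_{t>0}$, and write $\mcE(f)=\mcE(f,f)$. Our terminology is that of \cite[Chapter 1]{FOT}. A Borel set $U$ is \emph{invariant} if every $T_t$ preserves the space of functions vanishing a.e.\ outside $U$. The form is \emph{irreducible} if every invariant set has measure $0$ or $1$. It is \emph{conservative} if $T_t1=1$ for all $t$, which here means that $1\in\mcF$ and $\mcE(1)=0$.

\begin{definition}[{\cite[Definition 2.2]{CQ}}]\label{def21}
A \emph{standard self-similar Dirichlet form (SsDF)} on $K$ is a local, regular, conservative and irreducible Dirichlet form $(\mcE,\mcF)$ on $L^2(K,\mu)$ with the following properties.

\noindent\emph{(Symmetry).} If $f\in\mcF$ and $\Gamma\in\msG$, then $f\circ\Gamma\in\mcF$ and $\mcE(f\circ\Gamma)=\mcE(f)$.

\noindent\emph{(Gluing).} If $f:K\to\mathbb R$ and $f\circ F_Q\in\mcF\cap C(K)$ for all $Q\in\mcQ$, then $f\in\mcF\cap C(K)$.

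\noindent\emph{(Scaling).} There is $\theta\in\mathbb R$ such that, for every $f\in\mcF$, all the functions $f\circ F_Q$ belong to $\mcF$ and
\begin{equation}\label{eqn21}
\mcE(f)=\sum_{Q\in\mcQ}\rho_Q^{-\theta}\mcE(f\circ F_Q).
\end{equation}
\end{definition}

In \cite[Section 2]{CQ}, symmetry is a standing convention, imposed just before the definitions.

\section{The counter-example}\label{sec3}
Let $a>0$ solve $a+a^2=\frac1{24}$. Since $\frac1{25}+\frac1{25^2}=\frac{26}{625}<\frac{26}{624}=\frac1{24}$, we have
\begin{equation}\label{eqn31}
\tfrac1{25}<a<\tfrac1{24}.
\end{equation}
The family $\mcQ$ of Cao and Qiu consists of the $12$ squares of side $\frac14$ that tile the cross
\[\big([0,1]\times[\tfrac14,\tfrac34]\big)\cup\big([\tfrac14,\tfrac34]\times[0,1]\big),\]
together with the $92$ images under $\msG$ of the squares
\[P_j=(\tfrac j{24},0)+[0,a]^2,\qquad N_j=(\tfrac j{24}+a,0)+[0,a^2]^2,\qquad 0\leq j\leq5.\]
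In the numbering of \cite{CQ}, $P_j=F_{2j+1}\square$ and $N_j=F_{2j+2}\square$. From now on, $K$ is the fractal generated by this family. See Figure \ref{fig1}.

\begin{figure}[htp]
\begin{tikzpicture}[scale=4]
\fill[gray!25] (0,.25) rectangle (1,.75);
\foreach \ang in {0,90,180,270}{
\begin{scope}[rotate around={\ang:(.5,.5)}]
\draw (0,0)--(1,0);
\draw (.25,0) rectangle (.5,.25);
\draw (.5,0) rectangle (.75,.25);
\draw (.25,.25) rectangle (.5,.5);
\foreach \n in {0,...,5}{
\draw (\n/24,0) rectangle ++(.03,.03);
\draw (1-\n/24,0) rectangle ++(-.03,.03);}
\end{scope}}
\end{tikzpicture}\hspace{0.8cm}
\begin{tikzpicture}[scale=.9]
\foreach \n in {0,...,5}{
\draw (1.2*\n,0) rectangle ++(.9,.9);
\draw (1.2*\n+.9,0) rectangle ++(.3,.3);
\node at (1.2*\n+.45,.45) {$P_{\n}$};
\node[below] at (1.2*\n+1.05,0) {$N_{\n}$};}
\end{tikzpicture}
\caption{The family $\mcQ$ with its two full rows shaded, and the horizontal arm (not to scale).}
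\label{fig1}
\end{figure}

The squares of $\mcQ$ in $[0,\frac14]^2$ form the \emph{horizontal arm} $P_0,N_0,P_1,N_1,\dots,P_5,N_5$ and its image under $\Gamma_d$, the \emph{vertical arm}. The arms share $P_0$, and their other squares lie strictly on opposite sides of the diagonal. Along an arm only consecutive squares meet, and only $N_5$ and $\Gamma_dN_5$ meet squares outside the two arms. Since each $N_j$ has side $a^2$,
\begin{equation}\label{eqn32}
P_j\cap N_{j-1}=F_{P_j}\big(\{0\}\times[0,a]\big),\qquad P_j\cap N_j=F_{P_j}\big(\{1\}\times[0,a]\big)
\end{equation}
for $1\leq j\leq 5$.

\begin{theorem}[Cao--Qiu]\label{thm31}
The fractal $K$ carries no SsDF.
\end{theorem}

Irreducibility enters through the following standard fact, whose proof we include.

\begin{lemma}\label{lemma32}
Let $(\mcE,\mcF)$ be an irreducible Dirichlet form on $L^2(K,\mu)$, and let $A,B$ be Borel sets of positive measure. There is $\delta>0$ such that $\mcE(g)\geq\delta$ for all $g\in\mcF$ with $g|_A=0$ and $g|_B=1$.
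\end{lemma}
\begin{proof}
Let $u=\int_0^\infty e^{-s}T_s1_A\,ds$ be the resolvent of $1_A$. Thus $u\in\mcF$, $0\leq u\leq1$, $T_tu\leq e^tu$, and
\begin{equation}\label{eqn33}
\mcE(u,v)+\int_Kuv\,d\mu=\int_Av\,d\mu,\qquad\forall v\in\mcF.
\end{equation}
In particular, $u\neq0$ and $\mcE(u)\leq1$. If $0\leq v\in L^2(K,\mu)$ vanishes outside $U=\{u>0\}$, then so does $T_tv=\lim_nT_t(v\wedge nu)$, because $0\leq T_t(v\wedge nu)\leq ne^tu$. Hence $U$ is invariant, and $u>0$ a.e. Taking $v=|g|$ in (\ref{eqn33}) gives
\[0<\int_Bu\,d\mu\leq\int_Ku|g|\,d\mu=-\mcE(u,|g|)\leq\mcE(|g|)^{1/2}\leq\mcE(g)^{1/2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm31}]
Suppose that $(\mcE,\mcF)$ is an SsDF on $K$ with exponent $\theta$. For $t\in\{a,1\}$, put
\[\mcA_t=\big\{f\in\mcF\cap C(K):f(1,y)-f(0,y)=1\text{ for all }0\leq y\leq t\big\}\]
and $c_t=\inf\{\mcE(f):f\in\mcA_t\}$. By regularity, some $v\in\mcF\cap C(K)$ is uniformly within $1$ of the function $3x_1-1$, and then $(v\vee0)\wedge1\in\mcA_1$. As $\mcA_1\subset\mcA_a$, we have $c_a\leq c_1<\infty$.\vspace{0.2cm}

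\noindent\textit{Claim $1$}. $c_a>0$ and $a^{-\theta}\geq5$.\vspace{0.2cm}

\textit{Proof of Claim $1$.} For $f\in\mcA_a$, put $f^*=\frac12(1+f-f\circ\Gamma_h)$. Then $f^*(0,y)=0$ and $f^*(1,y)=1$ for $0\leq y\leq a$. So $f^*\in\mcA_a$, and by symmetry and Cauchy--Schwarz,
\begin{equation}\label{eqn34}
\mcE(f^*)=\tfrac12\mcE(f)-\tfrac12\mcE(f,f\circ\Gamma_h)\leq\mcE(f).
\end{equation}
Define a staircase $g$ on the cells of the horizontal arm by
\[g=\begin{cases}
0&\text{on }K_{P_0},\\
\frac15\big(j-1+f^*\circ F_{P_j}^{-1}\big)&\text{on }K_{P_j},\ 1\leq j\leq5,\\
\frac j5&\text{on }K_{N_j},\ 0\leq j\leq5.
\end{cases}\]
Extend it by $g=g\circ\Gamma_d$ to the vertical arm, and by $g=1$ to all other cells. By (\ref{eqn32}), the definitions agree wherever two cells meet, so $g\in\mcF\cap C(K)$ by gluing. Only ten cells contribute to (\ref{eqn21}), five in each arm, and
\begin{equation}\label{eqn35}
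\mcE(g)=\tfrac{10}{25}\,a^{-\theta}\mcE(f^*)\leq\tfrac25\,a^{-\theta}\mcE(f).
\end{equation}

We have $g=0$ on $A=K_{P_0}$ and $g=1$ on $B=K\cap\{x_1\geq\frac12\}$. These sets do not depend on $f$, so Lemma \ref{lemma32} and (\ref{eqn35}) give $c_a\geq\frac52a^\theta\delta>0$.

The same values show that $g\in\mcA_a$. Every cell lies in $B$ or in $\Gamma_hB$, so one of $g$ and $g\circ\Gamma_h$ is constant on it. Polarizing (\ref{eqn21}), we get $\mcE(g,g\circ\Gamma_h)=0$. Now (\ref{eqn34}), applied to $g$, and (\ref{eqn35}) yield
\[c_a\leq\mcE(g^*)=\tfrac12\mcE(g)\leq\tfrac15\,a^{-\theta}\mcE(f).\]
Take the infimum over $f\in\mcA_a$ and divide by $c_a$.\vspace{0.2cm}

\noindent\textit{Claim $2$}. $\theta\leq\frac12$.\vspace{0.2cm}

\textit{Proof of Claim $2$.} Let $f\in\mcA_1$. For the eight squares $Q$ in the two full rows, the functions $f\circ F_Q$ are
\[f_{jk}(x_1,x_2)=f\big(\tfrac{x_1+j}4,\tfrac{x_2+k}4\big),\qquad 0\leq j\leq3,\quad k=1,2.\]
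Put $h_k=\sum_{j=0}^3f_{jk}$. The increments telescope:
\[h_k(1,y)-h_k(0,y)=f\big(1,\tfrac{y+k}4\big)-f\big(0,\tfrac{y+k}4\big)=1,\qquad 0\leq y\leq1.\]
Hence $h_1,h_2\in\mcA_1$. By Cauchy--Schwarz and (\ref{eqn21}),
\[2c_1\leq\mcE(h_1)+\mcE(h_2)\leq4\sum_{j,k}\mcE(f_{jk})\leq4^{1-\theta}\mcE(f).\]
Take the infimum over $f\in\mcA_1$ and divide by $c_1\geq c_a>0$. This gives $4^\theta\leq2$.\vspace{0.2cm}

The two claims and (\ref{eqn31}) give $5\leq a^{-\theta}\leq a^{-1/2}<5$, a contradiction.
\end{proof}

Two comments on the scope of the argument are in order.

\begin{remark}
Locality was not invoked, and symmetry and scaling were applied only to continuous functions. The measure entered only through Lemma \ref{lemma32}. Since $A$ and $B$ have non-empty interior in $K$, the proof works with $\mu$ replaced by any Borel probability measure of full support.
\end{remark}

\begin{remark}
The arms may be lengthened. Let $m\geq6$, let $a>0$ solve $a+a^2=\frac1{4m}$, and use $m$ pairs $P_j,N_j$ in each arm, with $\frac{j}{4m}$ in place of $\frac j{24}$. Claim $2$ is unchanged, and Claim $1$ gives $a^{-\theta}\geq m-1$. Since $a^{-1}<4m+1\leq(m-1)^2$, none of these fractals carries an SsDF.
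\end{remark}

\end{document}
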